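\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fr}{\textup{Fr}}
\newcommand{\Ver}{\textup{Ver}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Log plurigenera jump on a product of two elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brivio's theorem that all sufficiently divisible plurigenera can jump in a smooth family of terminal elliptic surface pairs, in positive and in mixed characteristic. Our family is a product of two elliptic curves, and its plurigenera are computed by Riemann--Roch on an elliptic curve.
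\end{abstract}

\maketitle

\section{Introduction}

Plurigenera are constant in smooth families of complex projective varieties. This is a theorem of Siu (\cite{Siu,Siu2}), and Nakayama had earlier derived it from the Minimal Model and Abundance Conjectures (\cite{Nak}).

Over a DVR of residue characteristic $p>0$, individual plurigenera of surfaces are known to jump (\cite{La,KU,Suh}). Sufficiently divisible ones behave better: for log smooth families of klt surface pairs they are constant outside of Kodaira dimension one (\cite{EH}). Brivio showed that, for terminal pairs of Kodaira dimension one, all sufficiently divisible plurigenera can jump, and by arbitrarily large amounts (\cite[Theorem 1]{Bri}). We give a simpler proof of his theorem, in the following explicit form.

\begin{theorem}\label{t-main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $R_0$ be either $W(k)$ or $k[[t]]$. Fix $q=p^n$ with $n\geq 1$, and an integer $l\geq 2$. Then there are a complete (hence excellent) DVR $R$, finite over $R_0$, with residue field $k$ and fraction field $K$, and a smooth projective family $(X,B)\to\Spec R$ of terminal minimal elliptic surface pairs of Kodaira dimension one, such that $K_X+B$ is semiample and
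\[
P_m(X_k,B_k)=\max\left\{1,\,l\left\lfloor\frac{m}{2}\right\rfloor\right\},\qquad
P_m(X_K,B_K)=\max\left\{1,\,l\left\lfloor\frac{m}{2q}\right\rfloor\right\}
\]
for all $m\geq 1$. In particular, $P_m(X_k,B_k)-P_m(X_K,B_K)\geq l-1$ for every $m\geq 2$.
\end{theorem}

Brivio obtains $X$ by normalizing a cyclic cover of degree $q$ of $E\times\bP^1$, where $E$ is an elliptic curve. He verifies smoothness in charts, shows that the multiple fibers of the generic surface are tame, and then finds $K_X$ from the Bombieri--Mumford canonical bundle formula. Koll\'ar later gave a construction in equal characteristic (\cite[Example 8]{Kol}). It degenerates Atiyah's ruled surface to $E\times\bP^1$, and produces the elliptic pencil by splitting the underlying vector bundle along an isogeny.

Here $X$ is a product of two elliptic curves, and the fibration is the difference of two isogenies. Smoothness, minimality and $K_X\sim 0$ are then automatic, and the elliptic fibrations of $X_k$ and $X_K$ have no singular or multiple fibers. One argument covers both positive and mixed characteristic.

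We keep Brivio's mechanism for the jump: $p$-power torsion collapses on the special fiber, the fibration acquires a purely inseparable factor there, and $B$ is a small multiple of a sum of fibers. The idea of realizing this on an abelian scheme comes from Serre's example of the non-exactness of N\'eron models (\cite[Section 7.5, Example 8]{BLR}), in which an elliptic curve in an abelian surface specializes to a non-reduced subgroup scheme. See \cite[Examples 4.11 and 4.12]{ACW} for that example and for an analogue in equal characteristic, due to Fakhruddin and Srinivas.

\section{Preliminaries}

\subsection{Notation and conventions}

\begin{itemize}
\item The symbols $k$, $R_0$, $q$ and $l$ are as in Theorem \ref{t-main}. A subscript $u\in\{k,K\}$ denotes restriction to the special or to the generic fiber.
\item For a projective pair $(S,\Delta)$ over a field we write $P_m(S,\Delta)=h^0(S,\lfloor m(K_S+\Delta)\rfloor)$. Its Kodaira dimension is that of $K_S+\Delta$.
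\item A \textit{minimal elliptic surface} is a morphism $g\colon S\to C$ from a smooth projective surface to a smooth projective curve, with $g_*\cO_S=\cO_C$, with smooth general fiber of genus one, and with no $(-1)$-curve in any fiber.
\item As in \cite{Bri}, a family of pairs $(X,B)\to\Spec R$ is called \textit{smooth} when $X\to\Spec R$ is smooth. Being terminal, minimal elliptic, or of Kodaira dimension one are conditions on both fibers.
\item Kernels, intersections and sums of subgroups are scheme-theoretic.
\end{itemize}

\subsection{Elliptic curves}

We use three standard facts.

\begin{enumerate}
\item[(a)] Commutative group schemes of finite type over a field form an abelian category, whose epimorphisms are the faithfully flat homomorphisms (\cite[Expos\'e VI$_{\mathrm A}$, 5.4]{SGA3}).
\item[(b)] Let $E$ be an elliptic curve over a field or a DVR. The quotient of $E$ by a finite flat subgroup scheme exists, is an elliptic curve, and commutes with base change (\cite[Expos\'e V, 4.1]{SGA3}, \cite[Section 12]{Mum}). Over a DVR, the closure in $E$ of a finite subgroup scheme of $E_K$ is a finite flat subgroup scheme (\cite[Section 2.1]{Ray}).
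\item[(c)] There is a supersingular elliptic curve over $k$. A supersingular curve has $j$-invariant in $\bF_{p^2}$, and its multiplication map $[q]$ is purely inseparable of degree $q^2$ (\cite[Sections V.3 and V.4]{Sil}). If an elliptic curve $C$ over an algebraically closed field has characteristic zero, or is ordinary of characteristic $p$, then $C[q]\cong\bZ/q\times\mu_q$ (\cite[Sections 6 and 15]{Mum}).
\end{enumerate}

Both fibers of our family will be surfaces of the following kind.

\begin{lemma}\label{l-difference}
Let $G,H$ be finite subgroup schemes of an elliptic curve $C$ over a field. Then
\[
\delta\colon S=C/G\times C/H\longrightarrow C/(G+H),\qquad (x,y)\longmapsto x-y,
\]
is a smooth morphism and a minimal elliptic surface. For every effective divisor $D$ on $C/(G+H)$ we have $h^0(S,\delta^*D)=\max\{1,\deg D\}$.
\end{lemma}

\begin{proof}
The Chinese remainder sequence
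\[
0\longrightarrow C/(G\cap H)\xrightarrow{\ x\mapsto(x,x)\ }C/G\times C/H\xrightarrow{\ \delta\ }C/(G+H)\longrightarrow 0
\]
is exact in any abelian category. By (a) and (b), $\delta$ is therefore flat, and its geometric fibers are translates of the elliptic curve $C/(G\cap H)$. Hence $\delta$ is smooth, its fibers contain no rational curves, and $\delta_*\cO_S=\cO_{C/(G+H)}$. The last claim follows from the projection formula and Riemann--Roch on the elliptic curve $C/(G+H)$.
\end{proof}

The jump will occur because the sum $G+H$ can shrink under specialization.

\begin{lemma}\label{l-collide}
There are a complete DVR $R$, finite over $R_0$ and with residue field $k$, an elliptic curve $E$ over $R$ with $E_k$ supersingular, and finite flat subgroup schemes $G,H\subset E[q]$ of order $q$, such that
\[
G_K+H_K=E_K[q]\qquad\text{and}\qquad G_k=H_k.
\]
\end{lemma}

\begin{proof}
Let $a_i\in k$ be the Weierstrass coefficients of a supersingular curve. If $R_0=W(k)$, lift them arbitrarily. If $R_0=k[[t]]$, lift them to $(1-t)a_i+ta_i'$, where the $a_i'\in k$ define an elliptic curve with a different $j$-invariant. In both cases the discriminant is a unit, so we obtain an elliptic curve $E$ over $R_0$. In the second case $j(E)\in k(t)$ takes different values at $t=0$ and $t=1$, so $j(E)\notin k$ and the generic fiber is ordinary.

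By (c), we have $E_K[q]\cong\bZ/q\times\mu_q$ over some finite extension $K$ of the fraction field of $R_0$. As $R_0$ is complete and $k$ is algebraically closed, the integral closure $R$ of $R_0$ in $K$ is a complete DVR, finite over $R_0$, with residue field $k$. Base change $E$ to $R$, and let $G,H\subset E[q]$ be the closures of the two factors. They are finite flat subgroup schemes of order $q$ by (b). Since $E_k$ is supersingular, $G_k$ and $H_k$ are supported at the origin. A smooth curve has only one closed subscheme of length $q$ supported at a given $k$-point, so $G_k=H_k$.
\end{proof}

\section{Proof of Theorem \ref{t-main}}

Take $R,E,G,H$ as in Lemma \ref{l-collide}. Multiplication by $q$ on $E$ induces isogenies $\alpha\colon E/G\to E$ and $\beta\colon E/H\to E$. By Hensel's lemma, $l$ distinct points of $E(k)$ lift to disjoint sections of $E$ over $R$; let $Z$ be their sum as a divisor. Define
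\[
X=E/G\times_R E/H,\qquad f\colon X\to E,\quad f(x,y)=\alpha(x)-\beta(y),\qquad B=\frac{1}{2q}f^*Z.
\]
Then $X$ is smooth and projective over $R$, with $K_X\sim 0$. The divisor $K_X+B$ is semiample because $Z$ is ample. Both $f_k$ and $f_K$ are surjective, so the support of $B$ contains neither fiber, and $B_u=\frac{1}{2q}f_u^*Z_u$.

For $u\in\{k,K\}$, the morphism $f_u$ is the composite
\[
X_u\xrightarrow{\ \delta_u\ }E_u/(G_u+H_u)\xrightarrow{\ \psi_u\ }E_u,
\]
where $\delta_u$ is the minimal elliptic surface of Lemma \ref{l-difference} and $\psi_u$ is induced by $[q]$. Since $G_K+H_K=E_K[q]$, the map $\psi_K$ is an isomorphism. Since $G_k+H_k=G_k$ has order $q$, the map $\psi_k$ is purely inseparable of degree $q$, by (c). Thus $\psi_K^*Z_K=D$ and $\psi_k^*Z_k=qD'$, where each of $D$ and $D'$ is a sum of $l$ distinct rational points. It follows that
\[
B_K=\frac{1}{2q}\,\delta_K^*D,\qquad B_k=\frac{1}{2}\,\delta_k^*D'.
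\]

As $\delta_K$ and $\delta_k$ are smooth, each of $\delta_K^*D$ and $\delta_k^*D'$ is a reduced sum of $l$ disjoint smooth curves. A boundary on a smooth surface with disjoint smooth components and coefficients less than $1$ defines a terminal pair (\cite[Corollary 2.11]{KolSMMP}), so both fibers are terminal. Finally, $K_{X_u}\sim 0$ and Lemma \ref{l-difference} give
\begin{align*}
P_m(X_K,B_K)&=h^0\bigl(X_K,\lfloor m/(2q)\rfloor\,\delta_K^*D\bigr)=\max\{1,\,l\lfloor m/(2q)\rfloor\},\\
P_m(X_k,B_k)&=h^0\bigl(X_k,\lfloor m/2\rfloor\,\delta_k^*D'\bigr)=\max\{1,\,l\lfloor m/2\rfloor\}.
\end{align*}
Both sequences grow linearly, so both pairs have Kodaira dimension one. For $m\geq 2$ we have $\lfloor m/2\rfloor\geq\lfloor m/(2q)\rfloor+1$, so the difference is at least $l-1$. Since $l$ is arbitrary, the jump is unbounded for every fixed $p$ and $m\geq 2$.\qed

\begin{remark}
When $2q$ divides $m$ there is no rounding, and $P_m(X_k,B_k)=q\,P_m(X_K,B_K)$. So, as in \cite{Bri}, the ratio of the two growth rates can be any power $p^n$ with $n\geq 1$. Also as in \cite{Bri}, the components of $B$ have non-reduced special fibers. Hence $(X,B)$ is not log smooth over $R$, although each fiber is log smooth.
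\end{remark}

\begin{remark}
In equal characteristic the example can be written down over $k[[t]]$ itself. Let $C$ be the elliptic curve over $k[[t]]$ from the proof of Lemma \ref{l-collide}, and put $E=C^{(q)}$. Let $G$ be the kernel of the iterated Verschiebung $\Ver^n\colon E\to C$, and let $H$ be the kernel of the iterated Frobenius $\Fr^n\colon E\to C^{(q^2)}$. Then $G_K$ is \'etale and $H_K$ is infinitesimal, so $G_K+H_K=E_K[q]$, while $G_k=H_k$ as before. The fibration becomes
\[
f\colon C\times_{k[[t]]} C^{(q^2)}\longrightarrow C^{(q)},\qquad (x,y)\longmapsto \Fr^n(x)-\Ver^n(y).
\]
\end{remark}

\end{document}
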